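# A short proof of the growth formula for $\langle x_1,\dots,x_n\mid x_1^{p_1}=\dots=x_n^{p_n}\rangle$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the formula of Fujii and Sakasai for the spherical growth series of these groups. Subtracting a homomorphism from word length lets us certify geodesics one syllable at a time in a free product of finite cyclic groups. A single chain of such geodesics then runs through each coset of the central subgroup $\langle x_1^{p_1}\rangle$. The proof also reduces the formula to one line.

## 1. Introduction

Let $n\ge2$, let $p_1,\dots,p_n$ be positive integers of which $p:=p_1$ is the smallest, and put
$$G=\langle x_1,\dots,x_n\mid x_1^{p_1}=\dots=x_n^{p_n}\rangle,\qquad S(t)=\sum_{\gamma\in G}t^{\|\gamma\|},$$
where $\|\gamma\|$ is word length with respect to $x_1^{\pm1},\dots,x_n^{\pm1}$.

**Known results.** Suppose $p\ge2$; we follow the account in [FS]. For $n=2$, the series was computed by Edjvet and Johnson [EJ] when $p_1=p_2$, and by Shapiro [S] and Johnson, Kim and Song [JKS] for the exponents $(2,3)$. Gill [G] treated all pairs and proved rationality for every $n$. Fujii [F] gave a second formula for $n=2$. Nakagawa, Tamura and Yamashita [NTY] treated two factors with $x_1^{p_1}$ added to the generating set.

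The strongest result is the explicit formula of Fujii and Sakasai [FS, Theorem 5.2] for all $n$ and all $p_i\ge2$. Their proof is the only one I know of. It starts from Garside normal forms, divides geodesics into five types, and analyses a shortening algorithm called the suitable-spread procedure. It then selects and counts representatives in six families of cases, governed by the parities of the numbers $p_i-p$.

**What is new.** We reprove that theorem, term for term, as Theorem 2 in Section 4. The main new step is Lemma 1, which proves that a word is geodesic by a direct comparison of nonnegative costs. As a result we need no Garside theory, no classification of geodesics, no analysis of a shortening algorithm, and no parity cases in the group theory. The only outside result used is the normal form theorem for free products.

We also obtain a much shorter formula, which appears to be new and holds for $p=1$ too. For integers $s$ with $1-p\le s\le p$, put
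$$P_{i,s}=\sum_{\substack{a\in\mathbb Z\\ s-p_i\le 2a<s+p_i}}t^{|a|},\qquad H_s=\Big(1-n+\sum_{i=1}^n\frac1{P_{i,s}}\Big)^{-1}.$$

**Theorem 1.** *For all positive integers $p_1,\dots,p_n$ with minimum $p$,*
$$S(t)=\frac{1+t^p}{1-t^p}\,H_p+\sum_{s=1}^{p-1}\frac{1+t^s}{1-t^s}\,(H_s-H_{s+1})+H_1^2\sum_{i:\ p_i\text{ even}}\frac{t^{p_i/2}}{P_{i,1}^2}.$$

Both theorems are regroupings of the explicit rational expression (2) below.

**Credit.** Our representatives are essentially those of [FS]. The idea of spreading a central element over syllables comes from [B, MM, F]. The criterion in Lemma 1 reformulates the sufficient conditions of [FS, Propositions 3.4 and 3.9(1)], but its proof is different: it is an instance of the Lagrange multiplier method in discrete optimization [E]. Identity (1) is the classical count for free products; see [M].

## 2. One geodesic for each element

Write $|w|$ for the number of letters in a word $w$. The word $\Delta=x_1^p$ represents a central element of $G$, and
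$$\bar G=G/\langle\Delta\rangle=\mathbb Z/p_1*\dots*\mathbb Z/p_n .$$
There is a homomorphism $\chi:G\to\mathbb Q$ with $\chi(x_i)=1/p_i$. Since $\chi(\Delta)=1$, the element $\Delta$ has infinite order.

A *syllable of type $i$* is a word $x_i^a$ with $0<|a|<p_i$. It is *positive* or *negative* according to the sign of $a$. A word is *alternating* if it is a possibly empty product of syllables in which neighbours have different types. When we say that a syllable occurs in an alternating word, we mean as one of these factors.

For $0<a<p_i$, call $x_i^a$ and $x_i^{a-p_i}$ *partners*. Give both the *slope* $2a-p_i$, which is the length of the positive partner minus that of the negative one. To *flip* a positive syllable is to replace it by its partner. A flip multiplies the element of $G$ represented by a word by $\Delta^{-1}$.

Any word becomes alternating after repeated deletion of subwords $x_i^{\pm p_i}$ and $x_i^{\pm1}x_i^{\mp1}$, and these deletions preserve its image in $\bar G$. The normal form theorem for free products [LS, Theorem IV.1.2] says the following.

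> **(NF)** Two alternating words have the same image in $\bar G$ if and only if one is obtained from the other by replacing some syllables by their partners.

**Lemma 1.** *Let $|\lambda|\le p$. Let $w$ be an alternating word whose positive syllables have slope $\le\lambda$ and whose negative syllables have slope $\ge\lambda$. Then $w$ is geodesic in $G$. If $\lambda=\pm p$, then so is $w\Delta^{\pm c}$ for every $c\ge0$, with matching signs.*

*Proof.* Define the *cost* of a word $v$ to be $|v|-\lambda\chi(v)$. Cost is additive, and the letter $x_i^{\pm1}$ costs $1\mp\lambda/p_i\ge0$. In a pair of partners of slope $s$, the cost of the positive one minus the cost of the negative one is $s-\lambda$. So no syllable of $w$ costs more than its partner.

Let $v$ be any word with the same image as $w$ in $\bar G$. Deletions make $v$ alternating without raising its cost. By (NF), the result is $w$ with some syllables replaced by their partners. Hence $\operatorname{cost}(v)\ge\operatorname{cost}(w)$. If moreover $v=w$ in $G$, then $\chi(v)=\chi(w)$, and so $|v|\ge|w|$.

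If $\lambda=\pm p$, then $\Delta^{\pm1}$ has cost $0$. Thus $w\Delta^{\pm c}$ has the same cost and the same image in $\bar G$ as $w$, and the same comparison applies. ∎

We now let $\lambda$ decrease from $p$ to $-p$. List the positive syllables with slope strictly between $-p$ and $p$ as $e_1,\dots,e_L$, in any order for which their slopes satisfy $s_1\ge\dots\ge s_L$. Let $e_j'$ be the partner of $e_j$. Define
$$A_0=\{\text{positive syllables of slope}<p\}\cup\{\text{negative syllables of slope}\ge p\},$$
$$A_j=(A_{j-1}\setminus\{e_j\})\cup\{e_j'\}\qquad(1\le j\le L).$$
Each $A_j$ contains exactly one syllable from each pair of partners. The set $A_L$ consists of the positive syllables of slope $\le-p$ and the negative syllables of slope $>-p$.

For a set $A$ of syllables, let $W(A)$ be the set of alternating words with all syllables in $A$. Let $V_j$ be the set of words in $W(A_{j-1}\cup A_j)$ in which $e_j'$ occurs and every $e_j'$ precedes every $e_j$.

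**Lemma 2.** *The following list consists of geodesics and represents each element of $G$ exactly once:*

1. *the words $w\Delta^c$ with $w\in W(A_0)$ and $c\ge0$;*
2. *the words of $V_1,\dots,V_L$;*
3. *the words $w\Delta^{-c}$ with $w\in W(A_L)$ and $c\ge1$.*

*Proof.* The words are geodesic by Lemma 1, with $\lambda=p$ for the first family, $\lambda=s_j$ for $V_j$, and $\lambda=-p$ for the last family.

Fix $\bar\gamma\in\bar G$. By (NF) it has a unique representative $w_j$ in each $W(A_j)$. Pass from $w_{j-1}$ to $w_j$ by flipping the occurrences of $e_j$ one at a time, from left to right. The words produced by these flips are exactly the words of $V_j$ with image $\bar\gamma$, because replacing every $e_j'$ by $e_j$ in such a word must give $w_{j-1}$.

The listed words with image $\bar\gamma$ therefore form one chain
$$\dots,\ w_0\Delta^2,\ w_0\Delta,\ \underbrace{w_0,\ \dots,\ w_L}_{\text{one flip at each step}},\ w_L\Delta^{-1},\ w_L\Delta^{-2},\ \dots$$
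Each step multiplies by $\Delta^{-1}$. Since $\Delta$ has infinite order, the chain meets every element of the coset $\bar\gamma$ exactly once. ∎

## 3. Counting

The *series* of a set of words is the sum of $t^{|w|}$ over its members. Let $h(A)$ be the series of $W(A)$, and let $P_i(A)$ be $1$ plus the series of the syllables of type $i$ in $A$.

A word of $W(A)$ is uniquely an optional syllable of type $i$ followed by a word not beginning with type $i$. So the words not beginning with type $i$, including the empty word, have series $h(A)/P_i(A)$. The same holds for those not ending with type $i$. Sorting nonempty words by their first type gives $h-1=\sum_i(h-h/P_i)$, that is,
$$\frac1{h(A)}=1-n+\sum_{i=1}^n\frac1{P_i(A)}.\tag{1}$$

Let $k$ be the type of $e_j$. Cutting at the last $e_j'$ writes the words of $V_j$ uniquely as $u\,e_j'\,v$. Here $u$ is any word of $W(A_j)$ not ending with type $k$, and $v$ is any word of $W(A_{j-1})$ not beginning with type $k$.

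Inverting a syllable changes its sign and negates its slope, so $A_L=A_0^{-1}$ and $h(A_L)=h(A_0)$. Writing $C_j$ for the series of $V_j$, we get from Lemma 2
$$\boxed{\,S(t)=\frac{1+t^p}{1-t^p}\,h(A_0)+\sum_{j=1}^LC_j,\qquad C_j=t^{|e_j'|}\,\frac{h(A_j)}{P_k(A_j)}\,\frac{h(A_{j-1})}{P_k(A_{j-1})}.\,}\tag{2}$$
Together with (1), this is already an explicit rational expression for $S(t)$, for every tuple $(p_1,\dots,p_n)$.

*Proof of Theorem 1.* For $1-p\le s\le p$, let $B_s$ consist of the positive syllables of slope $<s$ and the negative syllables of slope $\ge s$. These are the $x_i^a$ with $a\ne0$ and $s-p_i\le2a<s+p_i$. Thus $P_i(B_s)=P_{i,s}$ and $h(B_s)=H_s$. We have $B_p=A_0$, and the steps $A_{j-1}\to A_j$ with $s_j=s$ turn $B_{s+1}$ into $B_s$. Also $B_{1-s}=B_s^{-1}$, so $H_{1-s}=H_s$.

Step $j$ changes only $P_k$, where $k$ is the type of $e_j$. Hence (1) gives
$$\frac1{h(A_{j-1})}-\frac1{h(A_j)}=\frac{t^{|e_j'|}-t^{|e_j|}}{P_k(A_j)P_k(A_{j-1})},$$
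or equivalently
$$h(A_j)-h(A_{j-1})=(1-t^{s_j})\,C_j .$$
So the sum of the $C_j$ of a given slope $s\ne0$ telescopes to $(H_s-H_{s+1})/(1-t^s)$. For $1\le s<p$, the slopes $s$ and $-s$ together contribute
$$\frac{H_s-H_{s+1}}{1-t^s}+\frac{H_{s+1}-H_s}{1-t^{-s}}=\frac{1+t^s}{1-t^s}\,(H_s-H_{s+1}).$$
The positive syllables of slope $0$ are the $x_i^{p_i/2}$ with $p_i$ even. Flipping them changes no lengths, so each contributes $t^{p_i/2}H_1^2/P_{i,1}^2$ to (2). ∎

## 4. The formula of Fujii and Sakasai

We now recover the exact expression of [FS] from (2). Assume $p\ge2$, so that $L\ge1$.

Their formula is written in elementary symmetric polynomials. For a set $A$ of syllables, put $f_i=P_i(A)-1$, and let $F^d$ be the elementary symmetric polynomial of degree $d$ in $f_1,\dots,f_n$. Put $\Pi=\prod_iP_i(A)$ and
$$g(A)=\frac1{1-\sum_{d=2}^n(d-1)F^d},\qquad \alpha_k(A)=g(A)\prod_{i\ne k}(1+f_i),\qquad \beta_k(A)=g(A)\sum_{d=1}^{n-1}d\,F^d\big|_{f_k=0}.$$
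Expanding products gives $\Pi=\sum_{d\ge0}F^d$ and $\Pi\sum_if_i/P_i=\sum_d dF^d$. Since (1) reads $1/h=1-\sum_if_i/P_i$, it follows that
$$h=g\,\Pi,\qquad \alpha_k=\frac h{P_k},\qquad \beta_k=\frac h{P_k}\sum_{i\ne k}\frac{f_i}{P_i}=\frac{h-P_k}{P_k^2}.$$

Thus $\alpha_k$ counts the words of $W(A)$ not beginning with type $k$, and equally those not ending with it. Likewise $\beta_k$ counts the nonempty words that neither begin nor end with type $k$. Indeed, attaching an optional syllable of type $k$ at each end of such a word produces, once each, all words of $W(A)$ other than the empty word and the single syllables of type $k$.

**Theorem 2** (Fujii–Sakasai [FS, Theorem 5.2]). *For $1\le j\le L$, let $k$ be the type of $e_j$, let $D_j=A_{j-1}\cap A_j$, and put*
$$O_j=t^{p_k}\,\alpha_k(D_j)\,\beta_k(A_j)\,\alpha_k(A_{j-1}),$$
$$E_j=\big[h(A_j)-h(D_j)\big]-\big[h(A_j\cap A_L)-h(A_{j-1}\cap A_L)\big].$$
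*Then*
$$S(t)=\frac{2h(A_0)}{1-t^p}-h(A_0\cap A_L)+\sum_{j=1}^LO_j+\sum_{j=1}^{L-1}E_j .$$

*Proof.* The words of $V_j$ containing no $e_j$ form $W(A_j)\setminus W(D_j)$. Cut any other word of $V_j$ at its first $e_j'$ and its first $e_j$. This gives
$$u_1\,e_j'\,u_2\,e_j\,u_3,\qquad u_1\in W(D_j),\quad u_2\in W(A_j),\quad u_3\in W(A_{j-1}).$$
The only constraints are that $u_2$ is nonempty and that no syllable adjacent to the two displayed ones has type $k$. As $|e_j|+|e_j'|=p_k$, these words have series $O_j$. Hence
$$C_j=O_j+h(A_j)-h(D_j)=O_j+E_j+\big[h(A_j\cap A_L)-h(A_{j-1}\cap A_L)\big].$$
Summed over $j$, the bracket telescopes to $h(A_L)-h(A_0\cap A_L)$. Substitute in (2), and use $h(A_L)=h(A_0)$ and $E_L=0$. ∎

**Dictionary with [FS].** The following is needed only to compare notation. In [FS] the generators are renumbered so that $p_i-p$ is even for $i\le m$ and odd for $i>m$. They are then called $y_i$ and $z_i$, with exponents $q_i$ and $r_i$. Put
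$$p_i^-=\lfloor(p_i-p)/2\rfloor,\qquad p_i^+=\lfloor(p_i+p-1)/2\rfloor.$$
The exponents of $x_i$ in $A_0$ are the nonzero integers in $[-p_i^-,p_i^+]$. Those in $A_L$ are the nonzero integers in $[-p_i^+,p_i^-]$.

Their index pair $(N,M)$ corresponds to the syllable $x_k^{p_k^+-N}$ with $k=n-M$. Its slope is $p-1-2N$ if $k>m$, and $p-2-2N$ if $k\le m$. Their respective ranges $0\le N\le p-1$ and $0\le N\le p-2$ say exactly that the slope lies in $(-p,p)$. Slopes are nonincreasing in the lexicographic order on $(N,M)$, so we may use that order for $e_1,\dots,e_L$.

If $(N,M)$ is the $j$th pair, the exponents of $x_i$ in $A_j$ are the nonzero integers in
$$[-(p_i^-+N+1),\ p_i^+-N-1]\ \text{ for } i\ge k,\qquad [-(p_i^-+N),\ p_i^+-N]\ \text{ for } i<k.$$
For $A_{j-1}$, move $i=k$ to the second case. Their functions $g(u_1,v_1;\dots;u_n,v_n)$ and $h(u_1,v_1;\dots;u_n,v_n)$ are our $g(A)$ and $h(A)$ for the exponent ranges $[-u_i,v_i]$. The expressions in [FS, Section 5] are then as follows.

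| Series in [FS] for | Expression here |
|---|---|
| $\Gamma_{3^+}$ and $\Gamma_{3^+\cap3^-}$ | $h(A_0)$ and $h(A_0\cap A_L)$ |
| $\xi^{(1)},\xi^{(2)},\xi^{(3)}$, or $\xi^{(4)},\xi^{(5)},\xi^{(6)}$ | $\alpha_k(D_j),\ \beta_k(A_j),\ \alpha_k(A_{j-1})$ |
| $\Phi_1,\dots,\Phi_4$, or $\Psi_1,\dots,\Psi_4$ | $h(A_j),\ h(D_j),\ h(A_j\cap A_L),\ h(A_{j-1}\cap A_L)$ |
| Cases $(N,2M+1)$ and $(N,2M+2)$ | $O_j$ and $E_j$ |

They omit Case $(N,2M+2)$ for the last pair, which is $(p-1,n-m-1)$ if $m<n$ and $(p-2,n-1)$ if $m=n$. So in both cases their term $\mathcal S_{\Gamma_{3^0}}$ is $\sum_{j\le L}O_j+\sum_{j<L}E_j$, and Theorem 2 is exactly their theorem.

## 5. Two examples

**The exponents $(2,2,3)$.** Here
$$H_1=\frac{(1+t)(1+2t)}{1-t-4t^2},\qquad H_2=\frac{(1+t)(1+t+t^2)}{1-t-2t^2-2t^3},$$
and Theorem 1 gives
$$S(t)=\frac{1+t}{1-t}H_1-\frac{2t}{1-t^2}H_2+\frac{2t\,H_1^2}{(1+t)^2}
=\frac{(1+t)(1+t-3t^2-15t^3-10t^4+30t^5+28t^6+16t^7)}{(1-t)(1-t-4t^2)^2(1-t-2t^2-2t^3)}.$$
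This agrees with the computer calculation in [FS, Example 5.3]. (The entry printed there for $(2,3,5)$ repeats the one for $(2,3,4)$, apparently by a copying slip. The coefficients of $t^3$ for these two groups are $130$ and $126$ respectively.)

**Adding $\Delta$ as a generator.** This amounts to adjoining one more generator with exponent $1$. Then $p=1$ and $H_1$ is unchanged, so the growth series becomes
$$\frac{1+t}{1-t}\,H_1+H_1^2\sum_{i:\ p_i\text{ even}}\frac{t^{p_i/2}}{P_{i,1}^2}.$$
For two factors this is the main theorem of [NTY]. For more factors it is the generalization anticipated in their introduction.
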